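\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\Omega^{\bullet}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

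\title[Tempered currents and barcodes]{Tempered currents and the
barcodes of a family of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(x,y)$ be a real polynomial on $\RR^n\times\RR^m$. We compute
the cohomology of the complex of tempered currents with the fiberwise
differential $d_x-d_xp$. For $m=0$ it is the reduced cohomology of the
remote fiber of $p$, as A.~and M.~Braverman proved for homogeneous $p$
and conjectured in general. For $m>0$ the remote fibers do not
suffice: every bar $[a(y),b(y))$ in the persistent cohomology of the
sets $\{p>t\}$ contributes a quotient $e^{-a}\cS'/e^{-b}\cS'$. We show
that the differential has closed range if and only if the finite bars
have bounded length. We also give a necessary and sufficient
topological condition for solving $d_x\eta=\omega$ with two prescribed
exponential weights. These results hold in every polynomially bounded
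o-minimal structure and fail in every other one. The computation and
the closed range criterion extend to flat polynomial connections of
any rank.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Braverman--Braverman theorem}
A real polynomial $p$ on $\RR^n$ defines a differential
$d_p\omega=d\omega-dp\wedge\omega$ on the space $\cS'\Ob$ of tempered
currents. The fibers $F_t=p^{-1}(t)$ with $t\gg0$ are homeomorphic to
each other, and any of them is called the \emph{remote fiber}. Looking
for a real counterpart of a theorem of Dimca and Saito \cite{DS},
A.~and M.~Braverman \cite{BB} proved the following. (Cohomology has
complex coefficients, and $\tH^{-1}(\emptyset)=\CC$.)

\begin{Thm}[Braverman--Braverman]\label{T:BB}
If $p$ is homogeneous of positive degree and $t>0$, then
$H^k(\cS'\Ob,d_p)\simeq\tH^{k-1}(F_t)$ for all $k$.
\end{Thm}

They conjectured the same for every $p$ and $t\gg0$. Farber and
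Shustin \cite{FS} obtained the analogous isomorphism for smooth forms
of polynomial growth and several classes of polynomials, including the
generic ones. Later D'Agnolo and Kashiwara \cite[\S6]{DK} expressed
the tempered de Rham complex of an exponential $D$-module through
sublevel sets of the real part of the exponent. Their formula puts the
conjecture within reach of the theory of ind-sheaves. So, although we
prove the conjecture below, we do not count it as the new part of this
paper.

Our subject is the same problem with parameters. Without the twist the
answer is known: relative de Rham cohomology with tempered or Schwartz
coefficients is governed by constructible sheaves and is Hausdorff.
See Kashiwara \cite{Ka} and Kashiwara--Schapira \cite{KS2} for the
subanalytic theory, and Aizenbud--Gourevitch \cite{AG} and
Aizenbud--Carmeli \cite{AC} for Nash submersions. With the twist, the
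cohomology can be infinite dimensional and non-Hausdorff even when
every remote fiber is a point.

\subsection{The main result}
Let $p(x,y)$ be a real polynomial, $x\in\RR^n$, $y\in\RR^m$. For a
space $W$ of functions or distributions, $W\Omega^k$ denotes the space
of $k$-forms in $dx_1,\dots,dx_n$ with coefficients in $W$. We study
\[
 \cS'\Ob=\cS'(\RR^{n+m})\Ob,\qquad d_p\omega=d_x\omega-d_xp\wedge\omega .
\]
Put $F_{y,t}=\{x:p(x,y)=t\}$ and $U_{y,t}=\{x:p(x,y)>t\}$. For fixed
$y$, the spaces $\tH^{k-1}(U_{y,t})$ and the restriction maps between
them form a persistence module. It is a finite direct sum of modules
equal to $\CC$ on an interval $[a,b)$, $-\infty<a<b\le\infty$, and to
$0$ elsewhere (Section~\ref{S:bars}). These intervals are the
\emph{bars of degree $k$ at $y$}. For $t$ large, depending on $y$,
Hardt's triviality theorem gives
$U_{y,t}\simeq F_{y,t}\times(t,\infty)$. So the number of infinite
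bars is the dimension of $\tH^{k-1}$ of the remote fiber.

The barcodes fit together into the sheaves
\begin{equation}\label{E:H}
 \cH^j=R^j\pi_!\,\CC_{\{t\ge p(x,y)\}},\qquad \pi(x,y,t)=(y,t).
\end{equation}
By Alexander duality, the stalk of $\cH^{n-k}$ at $(y,t)$ is dual to
$\tH^{k-1}(U_{y,t})$. In Section~\ref{S:cur} we attach to a
constructible sheaf $\cF$ its space of Schwartz sections $\cS(\cF)$,
with dual $\cS'(\cF)$. For the constant sheaf on a locally closed set
$\sigma\subset\RR^m$, this dual is the space $\cS'_\sigma$ of
distributions on $\RR^m\setminus(\overline\sigma\setminus\sigma)$ which
are supported on $\sigma$ and extend to tempered distributions. For a
continuous semialgebraic $a:\sigma\to\RR$ we define
$e^{-a}\cS'_\sigma$ by smoothing $a$, and we put
$e^{-\infty}\cS'_\sigma=0$.

\begin{Thm}\label{T:main}
Let $p$ be an arbitrary real polynomial on $\RR^n\times\RR^m$.

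{\rm a)} There is a canonical isomorphism
\[
 H^k(\cS'\Ob,d_p)\simeq
 \cS'(\cH^{n-k})\big/(1-\partial_t)\,\cS'(\cH^{n-k}).
\]

{\rm b)} There is a finite partition of $\RR^m$ into locally closed
semialgebraic sets $\sigma$, over each of which the bars of degree $k$
are $[a_i(y),b_i(y))$, with $a_i,b_i$ continuous and semialgebraic or
$b_i\equiv\infty$. The space $H^k(\cS'\Ob,d_p)$ has a finite
filtration whose successive quotients, one for each $\sigma$, are
\[
 \bigoplus_i\ e^{-a_i}\cS'_\sigma\big/e^{-b_i}\cS'_\sigma .
\]
\end{Thm}

\begin{Thm}\label{T:closed}
{\rm a)} The map $d_p:\cS'\Omega^{k-1}\to\cS'\Omega^k$ has closed range
if and only if the lengths of the finite bars of degree $k$ are
bounded independently of $y$.

{\rm b)} $H^k(\cS'\Ob,d_p)=0$ if and only if this condition holds and
there are no infinite bars of degree $k$.
\end{Thm}

Thus the finite bars disappear from Theorem~\ref{T:main}, leaving only
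the remote fibers, exactly when the cohomology is Hausdorff. Here are
two such cases.

\begin{Cor}\label{C:BB}
{\rm a)} If $m=0$, then $H^k(\cS'\Ob,d_p)\simeq\tH^{k-1}(F_t)$ for every
$p$ and $t\gg0$.

{\rm b)} Let $m$ be arbitrary and let $p$ be homogeneous of positive
degree in $x$. Then $d_p$ has closed range and
$H^k(\cS'\Ob,d_p)\simeq\cS'(\cR^{n-k})$. Here $\cR^j=\cH^j|_{t=1}$, so
that the stalk of $\cR^{n-k}$ at $y$ is dual to $\tH^{k-1}(F_{y,1})$.
\end{Cor}

\begin{Rem}
a) All maps in Theorem~\ref{T:main} commute with polynomial
differential operators in $y$, where $\partial_{y_i}$ acts on
$\cS'\Ob$ as $\partial_{y_i}-\partial_{y_i}p$.

b) The idea that sublevel sets control the solvability of such
complexes goes back to Treves \cite{Tr}, who treated semiglobal
solvability for symbols homogeneous in $y$. Le Peutrec, Nier and
Viterbo \cite{LNV} showed that lengths of bars give the exponential
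rates of the small eigenvalues of Witten Laplacians on compact
manifolds. In our setting the fibers are not compact, and their
topology at infinity may jump with $y$.
\end{Rem}

\subsection{Sketch of the proof}
\emph{Step 1.} The functor $\cF\mapsto\cS(\cF)$ is exact, and the
cohomology of $(\cS(\cF)\Ob,d_x)$ is $\cS(R^j\pi_!\cF)$. For
subanalytic sheaves this is essentially contained in \cite{Ka,KS2};
see also \cite{AC}. We give a direct construction which works in
greater generality and keeps track of the topologies.

\emph{Step 2.} The test forms for the twisted complex are the kernel
of $L=\partial_t+1$ on the epigraph of $p$. Hence everything depends
on the action of $L$ on $\cS(\cH^j)$. We borrow the extra variable $t$
from \cite{DS} and \cite{DK}.

\emph{Step 3.} Over suitable strata $\cH^j$ splits into bars
(cf.~\cite[\S4.9]{DK}). On each bar the transpose of $L$ is injective.
So there is no cancellation between different strata or degrees, and
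Theorem~\ref{T:main} follows.

\emph{Step 4.} The closure of zero in the cohomology of test forms is
the cokernel of $L$. Here cancellation between strata is possible.
Multiplying by functions which are flat along the smaller strata, we
show that it cannot remove a bar of unbounded length.

\subsection{The general case}\label{SS:general}
Fix a polynomially bounded o-minimal structure on the real field
\cite{vdD,DM}, for instance the semialgebraic or the globally
subanalytic sets. The word \emph{definable} refers to it. Let
$Z\subset\RR^n\times\RR^m$ be a locally closed definable set with
fibers $Z_y$, and let $p:Z\to\RR$ be continuous and definable. Consider
the complex $(e^{-p}\cS'_Z\Ob,d_x)$. If $Z=\RR^{n+m}$ and $p$ is
smooth, multiplication by $e^p$ identifies it with $(\cS'\Ob,d_p)$.
Define $\cH^j$ by \eqref{E:H}, with $(x,y)\in Z$. The bars of degree
$k$ at $y$ are now those of $t\mapsto H_c^{n-k}(Z_y\cap\{p\le t\})$.
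For $Z=\RR^{n+m}$ this agrees with the earlier definition.

\begin{Thm}\label{T:general}
Theorems \ref{T:main} and \ref{T:closed} hold for
$(e^{-p}\cS'_Z\Ob,d_x)$, with ``definable'' in place of
``semialgebraic''. Moreover, if $p\le q$ are continuous definable
functions on $Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] every $d_x$-closed $\omega\in e^{-q}\cS'_Z\Omega^k$ equals
$d_x\eta$ for some $\eta\in e^{-p}\cS'_Z\Omega^{k-1}$;
\item[(ii)] there is $C\ge0$ such that the restriction
\[
 H_c^{n-k}(Z_y\cap\{p\le t+C\})\to H_c^{n-k}(Z_y\cap\{q\le t\})
\]
vanishes for all $y$ and $t$.
\end{enumerate}
\end{Thm}

Example c) below shows that polynomial boundedness is necessary. One
can also replace $dp$ by a matrix.

\begin{Thm}\label{T:matrix}
Let $A$ be a square matrix of one-forms on $\RR^{n+m}$ with complex
polynomial coefficients, satisfying $dA=A\wedge A$. Let $A_x$ be its
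part involving $dx_1,\dots,dx_n$. Then Theorems \ref{T:main} and
\ref{T:closed} hold for the differential $d_x-A_x\wedge$ on vector
valued tempered currents, with ``globally subanalytic'' in place of
``semialgebraic''. Here $\cH^j=R^j\pi_!\cE$, where $\cE$ is the sheaf
\eqref{E:Stokes} recording the growth of solutions of $du=Au$, and the
bars of degree $k$ are those of $\cH^{n-k}$.
\end{Thm}

This last theorem relies on the work of Kedlaya and Mochizuki. It
requires flatness in all the variables; we prove nothing about
connections which are flat only along $\RR^n$.

\subsection{Examples}
a) Let $n=m=1$ and $p=x^3/3-yx$. Every remote fiber is a point. There
is a single bar $[-c,c)$, $c=\frac23y^{3/2}$. It has degree $1$ and is
present for $y>0$. So $d_p=\partial_x-x^2+y$ is injective on
$\cS'(\RR^2)$, its range is not closed, and its cokernel is
$e^{c}\cS'_{(0,\infty)}/e^{-c}\cS'_{(0,\infty)}$.

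b) Let $P:\RR^n\to\RR^m$ be a polynomial map and
$p=\langle y,P(x)\rangle$. After the Fourier transform in $y$, $d_p$
is the differential of the tube structure defined by $P$. The bars
scale with $y$. Hence the range in degree $k$ is closed if and only if
$\tH^{k-1}(U_{y,t})\to\tH^{k-1}(U_{y,t'})$ is injective for all $y$ and
$t<t'$.

c) In an o-minimal structure which is not polynomially bounded, the
exponential is definable (Theorem~\ref{T:growth}). So is the smooth
function $p=xc(y)$, where $c(y)=e^{-1/y^2}$. Its derivatives have
polynomial growth, and it has no bars of degree $1$. After the Fourier
transform in $x$, the transpose of $d_p$ becomes, up to sign,
multiplication by $i\xi+c(y)$ on $\cS(\RR^2)$. Take
$\chi\in C_c^\infty(\RR^2)$ equal to $1$ near the origin. The function
$\chi\sqrt{c}$ is flat at the origin, so it is a limit of elements of
$C_c^\infty(\RR^2\setminus0)$, which lie in the range. It does not lie
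in the range itself, because $1/\sqrt c$ is unbounded. Thus $d_p$ does
not have closed range and $H^1\ne0$. All three assertions of
Theorem~\ref{T:general} fail.

\section{Complexes of currents with constructible coefficients}\label{S:cur}

This section contains the untwisted part of the theory. We use freely
the cell decomposition, triangulation and Tietze extension theorems
for definable sets \cite{vdD}. Dual spaces carry the weak topology.
Our Fr\'echet spaces are nuclear, hence reflexive, so the strong
topology has the same closed subspaces.

\subsection{Weighted spaces}\label{SS:weights}
For an open definable $U\subset\RR^N$ put
\[
 \rho_U(z)=2+|z|+1/\dist(z,\RR^N\setminus U).
\]
A smooth function on $U$ is \emph{tempered} if each of its derivatives
is $O(\rho_U^\nu)$ for some $\nu$. Let $\cS(U)\subset\cS(\RR^N)$ be the
closed subspace of functions which are flat outside $U$, i.e.\ have
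zero Taylor series there. By Taylor's formula, these are the smooth
functions on $U$ all of whose derivatives are $O(\rho_U^{-\nu})$ for
every $\nu$. Tempered functions therefore act on $\cS(U)$. The
following facts are proved in the Appendix (cf.~\cite{Sh}).
\begin{enumerate}
\item[(S1)] A continuous definable function on $U$ is $O(\rho_U^\nu)$
for some $\nu$. In particular, smooth definable functions are tempered.
\item[(S2)] If $f$ and $\eps>0$ are continuous definable functions on
$U$, there is a tempered $g$ with $|g-f|<\eps$.
\item[(S3)] $C_c^\infty(U)$ is dense in $\cS(U)$, and
$\cS(U_1\cup U_2)=\cS(U_1)+\cS(U_2)$.
\end{enumerate}

Let $Z$ be a locally closed definable set and
$U=\RR^N\setminus(\overline Z\setminus Z)$. Put
$\cS_Z=\cS(U)/\cS(U\setminus Z)$. We regard its elements as fields of
Taylor series along $Z$. By (S3), its dual $\cS'_Z$ consists of the
distributions on $U$ which are supported on $Z$ and have a tempered
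extension to $\RR^N$.

Given a continuous definable $a:Z\to\RR$, extend it to $U$ and use (S2)
to find a tempered $\ta$ with $a\le\ta\le a+1$ on $Z$. Define the
mutually dual spaces
\[
 e^a\cS_Z=e^{\ta}\cS_Z,\qquad e^{-a}\cS'_Z=e^{-\ta}\cS'_Z .
\]
If a tempered function $h$ is bounded above on $Z$, then $e^h$ acts on
$\cS_Z$. Indeed, near $Z$ it equals the tempered function
$e^{\theta(h)}$, where $\theta$ is smooth, equal to the identity on a
suitable half-line $(-\infty,C]$, and constant near $+\infty$. Hence
the two spaces do not depend on $\ta$. If $a-b$ is bounded above, we
get inclusions $e^a\cS_Z\subset e^b\cS_Z$ and
$e^{-b}\cS'_Z\subset e^{-a}\cS'_Z$, which are transposes of each other.

\subsection{Schwartz sections}
A sheaf on $\RR^N$ is \emph{constructible} if it has finite dimensional
stalks and is locally constant on each piece of a finite definable
partition. Such sheaves form an abelian category. Given finitely many
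sheaves and definable sets, we can triangulate $\RR^N\cup\{\infty\}$,
with $\infty$ as a vertex, so that the sets are unions of open
simplices and the sheaves are constant on each open simplex. We ignore
the vertex $\infty$. If $\st\tau$ is the open star of a simplex $\tau$,
then
\begin{equation}\label{E:star}
 \cF(\st\tau)\simeq\cF_z\qquad\text{for }z\in\tau
\end{equation}
by \cite[Proposition 8.1.4]{KS1}. In particular, every constructible
sheaf is a quotient of a finite sum of sheaves $\CC_U$ with $U$ open
and definable.

Let $J$ be the ring of formal power series in $N$ variables, and let
$J_z\phi\in J$ be the Taylor series of $\phi$ at $z$. For $U$ open and
definable, $s\in\cF(U)$ and $\phi\in\cS(U)$, let
$s\otimes\phi\in\prod_z(\cF_z\otimes J)$ be equal to $s_z\otimes J_z\phi$
for $z\in U$ and to zero for $z\notin U$. Define $\cS(\cF)$ to be the
linear span of all such elements. It is functorial in $\cF$. Partial
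derivatives and tempered functions on $\RR^N$ act on it, through their
action on Taylor series.

\begin{Lem}\label{L:functor}
The functor $\cS$ is exact, and $\cS(\CC_Z)=\cS_Z$. The space
$\cS(\cF)$ has a unique Fr\'echet topology in which all Taylor
coefficients are continuous. Morphisms of sheaves and the operators
just described act continuously.
\end{Lem}

\begin{proof}
Clearly $\cS$ preserves injections. By (S3), any $f\in\cS(\cF)$ can be
written, for a sufficiently fine triangulation, as
\[
 f=\sum_{\tau\in\Sigma}f_\tau,\qquad
 f_\tau\in\cF(\st\tau)\otimes\cS(\st\tau),
\]
where $\Sigma$ is a set of simplices with open union. Together with
\eqref{E:star}, this shows that $\cS$ preserves surjections.

Now let $\cF'\subset\cF$, and suppose that $f(z)\in\cF'_z\otimes J$ for
all $z$. We must show that $f\in\cS(\cF')$. Take the triangulation
adapted to $\cF'$ as well, and let $\tau\in\Sigma$ have minimal
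dimension. Then $f=f_\tau$ on $\tau$. Write
$f_\tau=f'+\sum c_i\otimes\phi_i$, where $f'\in\cS(\cF')$ and the $c_i$
form a basis of a complement to $\cF'(\st\tau)$ in $\cF(\st\tau)$. By
\eqref{E:star} the $\phi_i$ are flat on $\tau$. So they lie in
\[
 \cS(\st\tau\setminus\tau)=\sum_{\tau'>\tau}\cS(\st\tau').
\]
Thus $f-f'$ is a sum over $\Sigma\setminus\{\tau\}$, and exactness
follows by induction.

A section of $\CC_U$ over a connected open set $U'$ is a constant,
which is zero unless $U'\subset U$. Hence $\cS(\CC_U)=\cS(U)$, and
exactness gives $\cS(\CC_Z)=\cS_Z$. Finally, a surjection
$\bigoplus\CC_{U_i}\to\cF$ presents $\cS(\cF)$ as a quotient of
$\bigoplus\cS(U_i)$. The kernel is defined by linear conditions on
Taylor coefficients, so it is closed. This gives the topology. The
remaining claims follow from the closed graph theorem.
\end{proof}

By the open mapping and Hahn--Banach theorems, the dual functor $\cS'$
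is exact too.

\subsection{Integration along the fibers}
Let $\pi:\RR^n\times\RR^l\to\RR^l$ be the projection. We define
\emph{prisms} by induction on $n$. For $n=0$ a prism is a connected
open definable set. For $n>0$ it is an open definable set $U$ with the
following properties: its image $U'$ under the projection along $x_n$
is a prism, the fibers of $U\to U'$ are intervals, and $U\to U'$ has a
continuous definable section. Prisms are connected. The first part of
the next lemma is a simple variant of a theorem of Wilkie \cite{Wi}.

\begin{Lem}\label{L:prism}
Every open definable set is a finite union of prisms. If $U$ is a
prism, integration over $\RR^n$ is a quasi-isomorphism
$(\cS(U)\Ob,d_x)\to\cS(\pi(U))[-n]$.
\end{Lem}

\begin{proof}
The case $n=0$ is clear. Let $n>0$, and decompose an open definable set
$V$ into cells, with $x_n$ as the last coordinate. A cell $\Gamma$
contains the graph of a continuous definable function $s$ on its
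projection. Extend $s$ continuously and definably to an open
neighborhood of this projection. Let $V_\Gamma$ be the set of points
$(z,x_n)$ such that the segment from $(z,s(z))$ to $(z,x_n)$ lies in
$V$. It is open and definable, contains $\Gamma$, has intervals as
fibers, and has the section $s$. Cover its projection by prisms and
take their preimages in $V_\Gamma$. This proves the first claim.

For the second claim it suffices, by induction, to prove exactness of
\[
 0\to\cS(U)\xrightarrow{\ \partial_{x_n}\ }\cS(U)
 \xrightarrow{\ \int dx_n\ }\cS(U')\to0 .
\]
Injectivity is obvious. If $\int\phi\,dx_n=0$, then
$\int_{-\infty}^{x_n}\phi=-\int_{x_n}^\infty\phi$ is a Schwartz
function. It is flat at each point outside $U$, because one of the two
vertical rays from such a point misses $U$.

To prove surjectivity, let $s$ be the section, and put
\[
 \eps(z)=\tfrac13\min\big(1,\dist((z,s(z)),\RR^{n+l}\setminus U)\big).
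\]
By (S2) there are tempered functions $\widetilde s,\lambda$ on $U'$
with $|\widetilde s-s|<\eps$ and $\lambda>1/\eps$. Take
$\eta\in C_c^\infty(-1,1)$ with integral $1$. For $\psi\in\cS(U')$, the
function $\psi\,\lambda\,\eta(\lambda\cdot(x_n-\widetilde s))$ lies in
$\cS(U'\times\RR)$ and vanishes where $|x_n-s|\ge2\eps$. So it lies in
$\cS(U)$, and its integral is $\psi$.
\end{proof}

\begin{Prop}\label{P:DR}
If $\cF$ is constructible, so is $R^j\pi_!\cF$, and there are
topological isomorphisms
\[
 H^j(\cS(\cF)\Ob,d_x)\simeq\cS(R^j\pi_!\cF).
\]
They are natural in $\cF$ and commute with polynomial differential
operators on $\RR^l$. In particular, $d_x$ has closed range.
\end{Prop}

\begin{proof}
By Lemma~\ref{L:prism}, $\cF$ has a left resolution $\cP^\bullet$ by
finite sums of sheaves $\CC_U$ with $U$ a prism. The nonempty fibers of
a prism are contractible open subsets of $\RR^n$. So
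$R\pi_!\CC_U=\CC_{\pi(U)}[-n]$, and hence
\[
 R^j\pi_!\cF=H^{j-n}(R^n\pi_!\cP^\bullet).
\]
This sheaf is constructible. A morphism $\CC_{U_1}\to\CC_{U_2}$ between
prisms is zero or a multiple of an inclusion, so it commutes with
integration. We obtain continuous morphisms of complexes of Fr\'echet
spaces
\[
 \cS(\cF)\Ob\longleftarrow\operatorname{Tot}\cS(\cP^\bullet)\Ob
 \longrightarrow\cS(R^n\pi_!\cP^\bullet)[-n].
\]
They are quasi-isomorphisms by Lemmas \ref{L:functor} and
\ref{L:prism}, and they commute with differential operators on
$\RR^l$. By exactness of $\cS$, the last complex has cohomology
$\cS(R^j\pi_!\cF)$.

A continuous quasi-isomorphism $B\to D$ of Fr\'echet complexes induces
homeomorphisms on cohomology. Indeed, the map
$\ker d_B^j\oplus D^{j-1}\to\ker d_D^j$ is onto, hence open.

Finally, let $\cF\to\cF_1$ be a morphism, and let $\cP_1^\bullet$ be a
resolution of $\cF_1$ as above. Resolving the complex
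$\cP^\bullet\times_{\cF_1}\cP_1^\bullet$ by prisms gives a resolution
of $\cF$ which maps to both $\cP^\bullet$ and $\cP_1^\bullet$. The two
quasi-isomorphisms commute with these maps. This proves naturality, and
also independence of the resolution.
\end{proof}

\section{Sheaves of bars}\label{S:bars}

In this section we study the operator $L=\partial_t+1$ on Schwartz
sections of sheaves on $\RR^l\times\RR_t$.

\subsection{Sheaves on the line}
By Gabriel's theorem, a constructible sheaf $\cG$ on $\RR$ is a finite
direct sum of constant sheaves on intervals, and the intervals are
unique; see \cite{KS3}. A nonempty interval has no compactly supported
cohomology if and only if it contains exactly one of its two ends.
It follows that all the summands have the form $\CC_{[a,b)}$,
$-\infty<a<b\le\infty$, if and only if
\begin{equation}\label{E:bars}
 H_c^0((-\infty,s),\cG)=H_c^1((-\infty,s),\cG)=0
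 \qquad\text{for all }s\in\RR .
\end{equation}
In that case $H^0_c((-\infty,s],\cG)\simeq\cG_s$ and
$H^1_c((-\infty,s],\cG)=0$. So restriction defines natural maps
$\cG_s\to\cG_{s'}$ for $s'\le s$. They form a persistence module whose
bars are the intervals $[a,b)$.

A constructible sheaf on $\RR^l\times\RR$ is a \emph{sheaf of bars} if
its restriction to each line $\{z\}\times\RR$ satisfies
\eqref{E:bars}. For $Z\subset\RR^l$ locally closed and definable, and
$a:Z\to\RR$ continuous and definable, put
\[
 E_a=\{(z,t):z\in Z,\ t\ge a(z)\}.
\]
Then $\CC_{E_a}$ is a sheaf of bars.

\begin{Lem}\label{L:bars}
{\rm a)} Images, kernels and cokernels of morphisms of sheaves of bars
are sheaves of bars.

{\rm b)} If $\cE$ is a sheaf of bars on $\RR^{n+m}\times\RR$, then so
is $\cH^j=R^j\pi_!\cE$ on $\RR^m\times\RR$.

{\rm c)} For $\cE=\CC_{E_p}$, the persistence module of $\cH^j$ at $y$
is $t\mapsto H_c^j(Z_y\cap\{p\le t\})$ with the restriction maps.
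\end{Lem}

\begin{proof}
a) Vanishing of $H^0_c$ passes to subsheaves, and vanishing of $H^1_c$
on a half-line passes to quotients. This proves the claim for images.
The long exact sequence gives the rest.

b) By base change we may fix $y$. Projecting to $\RR^n$ shows that
$H_c^\bullet(\RR^n\times(-\infty,s),\cE)=0$. The Leray spectral
sequence of the other projection has only two columns, so it
degenerates. Hence $H_c^i((-\infty,s),\cH^j)=0$.

c) Fix $y$, and let $X_s=\{(x,t):x\in Z_y,\ p(x,y)\le t\le s\}$. The
same spectral sequence gives
$H_c^j(X_s)=H_c^0((-\infty,s],\cH^j)\simeq\cH^j_{y,s}$, the last map
being restriction to $t=s$. Its inverse is pull-back under the proper
projection $X_s\to Z_y\cap\{p\le s\}$. Restricting this pull-back to
$t=s'$ gives the restriction to $Z_y\cap\{p\le s'\}$.
\end{proof}

For a locally closed definable $\sigma\subset\RR^l$, write $\cF_\sigma$
for the restriction of $\cF$ to $\sigma\times\RR$, extended by zero.

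\begin{Lem}\label{L:split}
Let $\cF$ be a sheaf of bars. There is a partition of $\RR^l$ into
definable sets $\sigma_1,\dots,\sigma_M$ such that each union
$Y_i=\sigma_1\cup\dots\cup\sigma_i$ is closed, and for each piece
$\sigma$ the sheaf $\cF_\sigma$ is a finite direct sum of constant
sheaves on sets
\[
 I_{a,b}=\{(z,t):z\in\sigma,\ a(z)\le t<b(z)\}.
\]
Here $a<b$ are continuous definable functions on $\sigma$, or
$b\equiv\infty$.
\end{Lem}

\begin{proof}
Take a cell decomposition of $\RR^l\times\RR$ adapted to $\cF$.
Triangulate the base compatibly with it, and number the open simplices
by increasing dimension. Over a simplex $\sigma$ there are continuous
definable functions $c_1<\dots<c_h$ such that $\cF$ is locally
constant on their graphs and on the bands which these graphs cut out. A
homeomorphism of $\sigma\times\RR$ over $\sigma$, increasing in $t$,
makes the $c_i$ constant. Then $\cF$ is constant on each
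$\sigma\times\{t\}$. By \cite[Proposition 2.7.8]{KS1} it is the inverse
image of a sheaf on $\RR$, which is a sum of sheaves $\CC_{[a,b)}$.
\end{proof}

\begin{Lem}\label{L:epi}
The map $\phi\mapsto e^{-t}\phi$ gives an exact sequence of Fr\'echet
spaces
\[
 0\to e^a\cS_Z\to\cS_{E_a}\xrightarrow{\ L\ }\cS_{E_a}\to0 .
\]
For $a\le b$, the restriction $\cS_{E_a}\to\cS_{E_b}$ induces the
inclusion $e^a\cS_Z\subset e^b\cS_Z$.
\end{Lem}

\begin{proof}
Let $U$ and $\ta$ be as in \ref{SS:weights}. Since $E_a$ is closed in
$U\times\RR$, Lemma~\ref{L:functor} shows that $\cS_{E_a}$ is a
quotient of $\cS(U\times\RR)$. On the latter space $L$ is bijective,
with inverse $f\mapsto\int_{-\infty}^te^{s-t}f(z,s)\,ds$. So $L$ is
onto on $\cS_{E_a}$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,-3]$ and to $1$ on
$[-2,\infty)$. For $\psi\in\cS(U)$ put
\begin{equation}\label{E:fpsi}
 f_\psi=\chi(t-\ta)\,e^{\ta-t}\psi\ \in\ \cS(U\times\RR).
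\end{equation}
Near $E_a$ this equals $e^{-t}e^{\ta}\psi$. So the first map is well
defined, continuous and injective, and its image lies in $\ker L$.

Conversely, let $f\in\cS(U\times\RR)$ and let $Lf$ be flat on $E_a$.
Put $\psi(z)=f(z,\ta(z))$; this function lies in $\cS(U)$. Then
$g=e^t(f-f_\psi)$ vanishes on the graph of $\ta$, and $\partial_tg$ is
flat on $E_a$. Write $g(z,t)=\int_{\ta(z)}^t\partial_tg(z,s)\,ds$. If
$(z,t)\in E_a$, the closed segment of integration lies in $E_a$.
Differentiating, we see that $g$ is flat on $E_a$. This proves
exactness. The last claim is clear from the formula
$\phi\mapsto e^{-t}\phi$.
\end{proof}

Let $L'=1-\partial_t$ be the transpose of $L$. For a sheaf of bars put
\[
 Q(\cF)=\cS'(\cF)/L'\cS'(\cF).
\]

\begin{Prop}\label{P:key}
Let $\cF$ be a sheaf of bars.

{\rm a)} $L'$ is injective on $\cS'(\cF)$, so $L$ has dense range on
$\cS(\cF)$. The contravariant functor $Q$ is exact. For a partition as
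in Lemma~\ref{L:split}, the spaces $Q(\cF_{Y_i})$ filter $Q(\cF)$, with
successive quotients
$Q(\cF_\sigma)=\bigoplus e^{-a}\cS'_\sigma/e^{-b}\cS'_\sigma$.

{\rm b)} $L$ is surjective on $\cS(\cF)$ if and only if the finite bars
of $\cF$ have bounded length.

{\rm c)} $Q(\cF)=0$ if and only if all bars of $\cF$ are finite and of
bounded length.
\end{Prop}

\begin{proof}
a) Consider first one summand $I=I_{a,b}$ over $\sigma$. If
$b\equiv\infty$, the transpose of Lemma~\ref{L:epi} says that $L'$ is
injective with cokernel $e^{-a}\cS'_\sigma$. Otherwise apply the snake
lemma to $0\to\cS_I\to\cS_{E_a}\to\cS_{E_b}\to0$ and to its transpose.
It shows that $L$ is injective on $\cS_I$, that $L'$ is injective on
$\cS'_I$, and that
\begin{equation}\label{E:onebar}
 \cS_I/L\cS_I\simeq e^b\cS_\sigma/e^a\cS_\sigma,\qquad
 Q(\CC_I)\simeq e^{-a}\cS'_\sigma/e^{-b}\cS'_\sigma .
\end{equation}
The exact sequences
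\begin{equation}\label{E:dev}
 0\to\cF_{\sigma_i}\to\cF_{Y_i}\to\cF_{Y_{i-1}}\to0
\end{equation}
now show by induction that $L'$ is injective on $\cS'(\cF)$. The snake
lemma gives exactness of $Q$, and \eqref{E:dev} gives the filtration.

b) If the finite bars have bounded length, $L$ is onto on each
$\cS(\cF_\sigma)$ by Lemma~\ref{L:epi} and \eqref{E:onebar}. By
\eqref{E:dev} it is onto on $\cS(\cF)$.

Conversely, suppose $L$ is onto on $\cS(\cF)$. Fix a piece $\sigma$,
and put $\partial\sigma=\overline\sigma\setminus\sigma$ and
$V=\RR^l\setminus\partial\sigma$. Then $L$ is onto on the quotient
$\cS(\cF_{\overline\sigma})$. A function $h\in\cS(V)$ is flat on
$\partial\sigma$, so it annihilates $\cS(\cF_{\partial\sigma})$. Hence
it maps $\cS(\cF_{\overline\sigma})$ into $\cS(\cF_\sigma)$. Given
$f\in\cS(\cF_\sigma)$, write $f=Lg$ with
$g\in\cS(\cF_{\overline\sigma})$. Then $hf=L(hg)$. So $h$ annihilates
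the cokernel of $L$ on $\cS(\cF_\sigma)$. By \eqref{E:onebar}, for each
finite bar over $\sigma$ we have
\[
 h\,e^b\cS_\sigma\subset e^a\cS_\sigma .
\]
In particular, $h^2e^{b-a}$ is bounded on $\sigma$.

By (S2) there is a tempered $w$ on $V$ with $\rho_V\le w\le\rho_V+2$.
For every $\eps>0$, the function $h=\exp(-w^\eps)$ lies in $\cS(V)$.
Therefore $b-a\le C_\eps+2w^\eps$ on $\sigma$. So the definable
function
\[
 s\mapsto\sup\{b(z)-a(z):z\in\sigma,\ \rho_V(z)\le s\},\qquad s\gg0,
\]
is $O(s^\eps)$ for every $\eps>0$. By Theorem~\ref{T:growth} it is
bounded. Hence $b-a$ is bounded on $\sigma$.

c) The condition is sufficient by a). Suppose that $Q(\cF)=0$. By a)
there are no infinite bars. Since $L'$ is onto, the closed range
theorem for Fr\'echet spaces shows that $L$ has closed range. The range
is also dense, so b) applies.
\end{proof}

\section{Proof of Theorems \ref{T:main}, \ref{T:closed} and \ref{T:general}}

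\subsection{Removing the twist}\label{SS:untwist}
Let $\cE$ be a sheaf of bars on $\RR^{n+m}\times\RR$ with no finite
bars. Let $W$ be the kernel of $L$ on $\cS(\cE)$, and let
$\cH^j=R^j\pi_!\cE$. By Proposition~\ref{P:key}b) we have an exact
sequence of Fr\'echet complexes with differential $d_x$:
\begin{equation}\label{E:cone}
 0\to W\Ob\to\cS(\cE)\Ob\xrightarrow{\ L\ }\cS(\cE)\Ob\to0 .
\end{equation}
The exterior product identifies $W'\Omega^k$ with the dual of
$W\Omega^{n-k}$, and $d_x$ with its own transpose up to sign. For
$\cE=\CC_{E_p}$, Lemma~\ref{L:epi} gives $W=e^p\cS_Z$, so that
$W'\Ob=e^{-p}\cS'_Z\Ob$.

\begin{Lem}\label{L:coh}
There is an isomorphism $H^k(W'\Ob)\simeq Q(\cH^{n-k})$, natural in
$\cE$.
\end{Lem}

\begin{proof}
By Proposition~\ref{P:DR}, the differential of $\cS(\cE)\Ob$ has closed
range. So the cohomology of the dual complex in degree $k$ is
$\cS'(\cH^{n-k})$. The transpose of \eqref{E:cone} yields the exact
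sequence
\[
 \cS'(\cH^{n-k})\xrightarrow{L'}\cS'(\cH^{n-k})\to H^k(W'\Ob)\to
 \cS'(\cH^{n-k-1})\xrightarrow{L'}\cS'(\cH^{n-k-1}).
\]
The last map is injective by Lemma~\ref{L:bars}b) and
Proposition~\ref{P:key}a).
\end{proof}

\begin{Lem}\label{L:haus}
The map $d_x:W'\Omega^{k-1}\to W'\Omega^k$ has closed range if and only
if $L$ is surjective on $\cS(\cH^{n-k})$.
\end{Lem}

\begin{proof}
Put $j=n-k$. By the closed range theorem, the first condition means
that $H^{j+1}(W\Ob)$ is Hausdorff. From \eqref{E:cone} and
Proposition~\ref{P:DR} we get the exact sequence
\[
 \cS(\cH^j)\xrightarrow{\ L\ }\cS(\cH^j)\xrightarrow{\ \delta\ }
 H^{j+1}(W\Ob)\xrightarrow{\ \iota\ }\cS(\cH^{j+1}).
\]
The map $\iota$ is continuous. So is $\delta$: the Fr\'echet space
$\{f\in\cS(\cE)\Omega^j:d_xLf=0\}$ is mapped by $L$ onto the cocycles,
hence openly, and $\delta[Lf]=[d_xf]$.

The target of $\iota$ is Hausdorff, so the closure of zero in
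$H^{j+1}(W\Ob)$ lies in the image of $\delta$. On the other hand,
$\delta$ vanishes on the dense subspace $L\cS(\cH^j)$, so its image
lies in the closure of zero. Thus the closure of zero is isomorphic to
the cokernel of $L$ on $\cS(\cH^j)$.
\end{proof}

\subsection{End of the proof}\label{SS:end}
Take $\cE=\CC_{E_p}$. By Lemma~\ref{L:bars}c), the bars of $\cH^{n-k}$
are the bars of degree $k$. Lemma~\ref{L:coh} and
Proposition~\ref{P:key}a) give Theorem~\ref{T:main}.
Lemma~\ref{L:haus} and Proposition~\ref{P:key}b) give
Theorem~\ref{T:closed}a). Lemma~\ref{L:coh} and
Proposition~\ref{P:key}c) give Theorem~\ref{T:closed}b). All this holds
in the generality of \ref{SS:general}.

It remains to compare two weights $p\le q$. The restriction
$\CC_{E_p}\to\CC_{E_q}$ induces a morphism $\cH_p\to\cH_q$ of the direct
images in degree $n-k$. Let $\cI$ be its image, a sheaf of bars by
Lemma~\ref{L:bars}a). By Lemmas \ref{L:epi} and \ref{L:coh}, the map
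\[
 H^k(e^{-q}\cS'_Z\Ob)\to H^k(e^{-p}\cS'_Z\Ob)
\]
is the composition $Q(\cH_q)\to Q(\cI)\to Q(\cH_p)$. Since $Q$ is
exact, the first arrow is surjective and the second is injective. So
(i) is equivalent to $Q(\cI)=0$. By Proposition~\ref{P:key}c), this
means that for some $C$ all the maps $\cI_{y,t+C}\to\cI_{y,t}$ vanish.
Now $\cI_{y,t+C}$ is a quotient of $(\cH_p)_{y,t+C}$, and $\cI_{y,t}$
is a subspace of $(\cH_q)_{y,t}$. By Lemma~\ref{L:bars}c) the last
condition is therefore (ii). \qed

\subsection{Proof of Corollary \ref{C:BB}}
a) For $m=0$ we have $\cS'_\sigma=\CC$. A finite bar contributes $0$ to
Theorem~\ref{T:main}b), and an infinite bar contributes $\CC$.

b) Dilations in $x$ show that $U_{y,1}\simeq F_{y,1}\times(1,\infty)$.
They also show that the finite set of real endpoints of the bars at $y$
is invariant under multiplication by positive numbers. So every bar is
$[0,\infty)$, and $d_p$ has closed range. By
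\cite[Proposition 2.7.8]{KS1},
$\cH^j=\cR^j\boxtimes\CC_{[0,\infty)}$. For any constructible $\cR$
consider the complex
\[
 0\to\cS(\cR)\xrightarrow{\ e^{-t}\ }\cS(\cR\boxtimes\CC_{[0,\infty)})
 \xrightarrow{\ L\ }\cS(\cR\boxtimes\CC_{[0,\infty)})\to0 .
\]
Its terms are exact functors of $\cR$, and it is exact for
$\cR=\CC_\sigma$ by Lemma~\ref{L:epi}. Every $\cR$ is an iterated
extension of such sheaves, so the complex is always exact. Its
transpose gives $Q(\cH^j)\simeq\cS'(\cR^j)$. \qed

\section{Proof of Theorem \ref{T:matrix}}

In this section ``definable'' means globally subanalytic. Put $N=n+m$,
let $r$ be the size of $A$, and let $G$ be the solution of $dG=AG$ with
$G(0)=1$. Multiplication by $G^{-1}$ turns $d_x-A_x\wedge$ into $d_x$.
So our complex is dual to $(W\Ob,d_x)$, where
$W={}^tG\,\cS(\RR^N)^r$. We will present $W$ as the kernel of $L$, as
in \ref{SS:untwist}.

\subsection{Growth of solutions}
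We use the following theorem. It combines the resolution of turning
points of Mochizuki \cite{Mo} and Kedlaya \cite{Ke} with the asymptotic
existence theorem; see \cite[Chapters 11--12]{Sa} and \cite[\S7]{DK}.

\begin{Thm}\label{T:KM}
There is a smooth projective compactification $X$ of $\CC^N$, whose
boundary $D$ is a normal crossing divisor, with the following property.
Near each point of the real oriented blow-up of $X$ along $D$, the
system $du=Au$ has a fundamental matrix
$T\diag(e^{\varphi_1},\dots,e^{\varphi_r})$. Here the $\varphi_\alpha$
are meromorphic functions of roots of local coordinates, with poles
along $D$, and $T^{\pm1}$ have moderate growth along $D$.
\end{Thm}

Cover the blow-up by finitely many small polysectors and polydiscs, and
intersect them with $\RR^N$. Absorb the factors
$e^{i\operatorname{Im}\varphi_\alpha}$ into $T$. We get a finite
definable open cover $\{U_i\}$ of $\RR^N$ on which
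\[
 G=T_i\diag(e^{p_{i1}},\dots,e^{p_{ir}})\,C_i .
\]
Here $C_i$ is constant and invertible, the $p_{i\alpha}$ are real,
smooth and definable, and $T_i^{\pm1}$ have polynomial growth. The
equation $dT_i=AT_i-T_i\diag(dp_{i\alpha})$ and (S1) show that
$T_i^{\pm1}$ are tempered on $U_i$. Let $v_{i\alpha}\in\CC^r$ be the
rows of $C_i$. By (S3),
\begin{equation}\label{E:W}
 W=\sum_{i,\alpha}e^{p_{i\alpha}}\cS(U_i)\,v_{i\alpha}.
\end{equation}
Put $O_{i\alpha}=\{(z,t):z\in U_i,\ t<p_{i\alpha}(z)\}$, and define
\begin{equation}\label{E:Stokes}
 \cE=\CC^r_{\RR^{N+1}}/\cK,\qquad
 \cK=\sum_{i,\alpha}\CC_{O_{i\alpha}}\,v_{i\alpha}.
\end{equation}
On each line $\{z\}\times\RR$, the stalks of $\cK$ form a decreasing
filtration of $\CC^r$. They equal $\CC^r$ for $t\ll0$ and $0$ for
$t\gg0$, and each $v_{i\alpha}$ is present on an open half-line or not
at all. So $\cE$ is a sheaf of bars with no finite bars.

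\begin{Lem}
The map $\phi\mapsto e^{-t}\phi\bmod\cK$ is an isomorphism of $W$ onto
the kernel of $L$ on $\cS(\cE)$.
\end{Lem}

\begin{proof}
Let $\phi=e^{p_{i\alpha}}\psi\,v_{i\alpha}$ with $\psi\in\cS(U_i)$.
Define $f_\psi$ by \eqref{E:fpsi} with $\ta=p_{i\alpha}$. The Taylor
series of $e^{-t}\phi$ and of $f_\psi v_{i\alpha}$ differ only on
$O_{i\alpha}$, so they agree modulo $\cK$. By \eqref{E:W} the map takes
values in $\cS(\cE)$, and clearly in $\ker L$. It is injective because
$\cK_{z,t}=0$ for large $t$. It is continuous by the closed graph
theorem.

An element of $\ker L$ is represented by $f\in\cS(\RR^{N+1})^r$ with
$Lf\in\cS(\cK)$. By Lemma~\ref{L:functor},
$Lf=\sum g_{i\alpha}v_{i\alpha}$ with
$g_{i\alpha}\in\cS(O_{i\alpha})$. So
$f=\sum(L^{-1}g_{i\alpha})v_{i\alpha}$, where
$L^{-1}g_{i\alpha}\in\cS(U_i\times\RR)$. By Lemma~\ref{L:epi}, along
$\{z\in U_i,\ t\ge p_{i\alpha}\}$ the function $L^{-1}g_{i\alpha}$ has
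the same Taylor series as $e^{-t}\phi_{i\alpha}$, for some
$\phi_{i\alpha}\in e^{p_{i\alpha}}\cS(U_i)$. Hence
$f\equiv e^{-t}\sum\phi_{i\alpha}v_{i\alpha}$ modulo $\cK$.
\end{proof}

Lemmas \ref{L:coh} and \ref{L:haus} now apply to $\cE$. Together with
Proposition~\ref{P:key} they prove Theorem~\ref{T:matrix}, as in
\ref{SS:end}. \qed

\appendix
\section{Definable functions near the boundary}

Here we deduce the statements (S1)--(S3) of \ref{SS:weights} from
Miller's growth dichotomy \cite[4.12]{DM}.

\begin{Thm}\label{T:growth}
In a polynomially bounded o-minimal structure, a definable function of
one variable $s$ either vanishes for $s\gg0$ or is asymptotic to
$cs^\lambda$ as $s\to+\infty$, with $c\ne0$ and $\lambda\in\RR$. In any
other o-minimal structure on the real field, the exponential function
is definable.
\end{Thm}

\subsection{Proof of (S1)--(S3)}
Write $\rho=\rho_U$. The definable sets $K_s=\{\rho\le s\}$ are compact
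and exhaust $U$. Applying Theorem~\ref{T:growth} to
$s\mapsto\max_{K_s}|f|$ gives (S1).

If $|z'-z|\le1/(2\rho(z))$, then $z'\in U$ and $\rho(z')\le2\rho(z)$.
Let $\chi_k$ be the convolution of the characteristic function of
$K_{4^k}$ with a nonnegative mollifier of radius $4^{-k}/2$. Then
$\chi_k=1$ where $\rho\le4^k/2$, its support lies in $K_{2\cdot4^k}$,
and $|\partial^\alpha\chi_k|\le C_\alpha4^{k|\alpha|}$. Hence
$\chi_k\phi\to\phi$ in $\cS(U)$, which is the density claim in (S3).
Also $\chi_0=0$, and the functions $\psi_k=\chi_k-\chi_{k-1}$, $k\ge1$,
form a nonnegative partition of unity. On the support of $\psi_k$ we
have $4^k/8\le\rho\le2\cdot4^k$.

To prove (S2), let $\delta(s)$ be the supremum of those $\delta\le1$ for
which $|f(z)-f(z')|<\eps(z)$ whenever $z,z'\in K_s$ and
$|z-z'|\le\delta$. This function is positive, nonincreasing and
definable. So there is $\nu\ge1$ with $\delta(s)>s^{-\nu}$ for all
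$s\ge2$. Let $f_k$ be the convolution of $f$ with a nonnegative
mollifier of radius $4^{-(k+1)\nu}$. On the support of $\psi_k$ it
involves only values of $f$ on $K_{4^{k+1}}$. So there $|f_k-f|<\eps$,
and by (S1) each derivative of $f_k$ is bounded by a power of $4^k$.
The function $g=\sum\psi_kf_k$ is as required.

Finally, let $U=U_1\cup U_2$ and
$u_i=\min(1,\dist(\cdot,\RR^N\setminus U_i))$. Take a tempered $g$ on
$U$ within $1/10$ of $u_1/(u_1+u_2)$. Let $\theta$ be smooth, equal to
$0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. The tempered
function $\theta(g)$ vanishes near $U\setminus U_1$ and equals $1$ near
$U\setminus U_2$. So for $\phi\in\cS(U)$ we have
$\theta(g)\phi\in\cS(U_1)$ and $(1-\theta(g))\phi\in\cS(U_2)$. \qed

\begin{thebibliography}{LNV}

\bibitem[AC]{AC} A.~Aizenbud and S.~Carmeli, \emph{Relative de Rham
theory on Nash manifolds}, arXiv:2105.12417.

\bibitem[AG]{AG} A.~Aizenbud and D.~Gourevitch, \emph{De-Rham theorem
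and Shapiro lemma for Schwartz functions on Nash manifolds},
arXiv:0802.3305.

\bibitem[BB]{BB} A.~Braverman and M.~Braverman, \emph{Tempered currents
and the cohomology of the remote fiber of a real polynomial map},
arXiv:alg-geom/9704001.

\bibitem[DK]{DK} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann--Hilbert
correspondence for holonomic D-modules}, Publ. Math. IH\'ES
\textbf{123} (2016), 69--197.

\bibitem[DS]{DS} A.~Dimca and M.~Saito, \emph{On the cohomology of a
general fiber of a polynomial map}, Compositio Math. \textbf{85}
(1993), 299--309.

\bibitem[vdD]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal
structures}, Cambridge University Press, 1998.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{Geometric
categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996),
497--540.

\bibitem[FS]{FS} M.~Farber and E.~Shustin, \emph{Witten deformation and
polynomial differential forms}, arXiv:math/9803136.

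\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The Riemann--Hilbert problem for
holonomic systems}, Publ. RIMS \textbf{20} (1984), 319--365.

\bibitem[KS1]{KS1} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
manifolds}, Springer, 1990.

\bibitem[KS2]{KS2} M.~Kashiwara and P.~Schapira, \emph{Moderate and
formal cohomology associated with constructible sheaves}, M\'em. Soc.
Math. France \textbf{64} (1996).

\bibitem[KS3]{KS3} M.~Kashiwara and P.~Schapira, \emph{Persistent
homology and microlocal sheaf theory}, J. Appl. Comput. Topol.
\textbf{2} (2018), 83--113.

\bibitem[Ke]{Ke} K.~Kedlaya, \emph{Good formal structures for flat
meromorphic connections, II: Excellent schemes}, J. Amer. Math. Soc.
\textbf{24} (2011), 183--229.

\bibitem[LNV]{LNV} D.~Le Peutrec, F.~Nier and C.~Viterbo, \emph{Bar
codes of persistent cohomology and Arrhenius law for $p$-forms},
arXiv:2002.06949.

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Wild harmonic bundles and wild
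pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

\bibitem[Sa]{Sa} C.~Sabbah, \emph{Introduction to Stokes structures},
Lecture Notes in Math. 2060, Springer, 2013.

\bibitem[Sh]{Sh} A.~Shaviv, \emph{Tempered distributions and Schwartz
functions on definable manifolds}, arXiv:1802.01094.

\bibitem[Tr]{Tr} F.~Treves, \emph{Study of a model in the theory of
complexes of pseudodifferential operators}, Ann. of Math. \textbf{104}
(1976), 269--324.

\bibitem[Wi]{Wi} A.~Wilkie, \emph{Covering definable open sets by open
cells}, in: O-minimal structures (Lisbon, 2003), Cuvillier, 2005.

\end{thebibliography}

\end{document}
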